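\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\alp}{\mathrm{alph}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\dG}{\mathbb{G}}
\newcommand{\dM}{\mathbb{M}}

\begin{document}

\title{Knapsack in graph groups by counting letters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
A short proof is given for the theorem of Lohrey and Zetzsche that exponent
equations over a graph group have effectively semilinear solution sets, and
that their solvability is in {\sf NP} even for SLP-compressed input. The proof
uses one chord diagram and one comparison of letter frequencies. For an
equation with $n$ powers and coefficients of length at most $\lambda$, it
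lowers the bound on a smallest solution from $2^{O(n^2)}\lambda^{O(n)}$ to
$(2\lambda)^{O(n)}$. We also show that membership in {\sf NP} persists when the
graph is part of the input.
\end{abstract}

\section{Introduction}

Myasnikov, Nikolaev, and Ushakov \cite{MNU15} carried the knapsack problem over
from the integers to an arbitrary finitely generated group $G$: given
$g_1,\ldots,g_n,g \in G$, decide whether $g_1^{x_1}\cdots g_n^{x_n}=g$ has a
solution in $\N^n$. Lohrey and Zetzsche \cite{LZ15,LZ18} studied this problem
for graph groups (right-angled Artin groups). They allowed {\em exponent
equations}, in which constants may stand between the powers and variables may
be repeated. Their main result \cite[Theorems~14 and~15]{LZ15} says that for
every graph group:
\begin{itemize}
\item The solution set of an exponent equation is effectively semilinear. If it
is not empty, then it contains an exponentially bounded solution.
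\item Solvability is in {\sf NP}, even if the coefficients are compressed by
straight-line programs.
\end{itemize}
The difficulty lies in the first statement. The proof in \cite{LZ15} cuts the
left-hand side into exponentially many pieces that cancel in pairs. It then
classifies the factorizations of a power of a connected trace, which turns
every pair of pieces into a trace equation $pu^xs=qv^yt$. These equations are
solved with automata for partially commutative closures, an estimate for the
number of prefixes of a trace, and a normal form for unary automata.

We reprove both statements (Theorems~\ref{thm-technical} and~\ref{thm-np})
without these tools. Instead of describing all the ways in which the pieces can
cancel, we start from one solution and pump it. There are three steps:
\begin{itemize}
\item A chord diagram provides a single piece $y_{ij}$ that cancels between the
$i$-th and the $j$-th factor of the equation (Lemma~\ref{lemma-chords}).
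\item If the piece between $u_i^{x_i}$ and $u_j^{x_j}$ is long, then $u_i$ and
$u_j^{-1}$ have the same letter frequencies. This forces $u_i^{|u_j|}$ and
$u_j^{-|u_i|}$ to be conjugate to one and the same prefix of the piece
(Lemma~\ref{lemma-frequencies}).
\item Multiplying the piece by this prefix adds $|u_j|$ to $x_i$ and $|u_i|$ to
$x_j$. All long pieces can be pumped independently, upwards and downwards
(Proposition~\ref{prop-pumping}).
\end{itemize}
The pumping takes place in the group, so the shape of the pieces never has to
be determined. The periods of the semilinear set can be read off from the
lengths $|u_i|$.

No lemma of \cite{LZ15} is used. Apart from textbook facts on traces and
semilinear sets, we quote two results that are also quoted there: a bound for
integer programs \cite{GaSi78} and the polynomial time algorithm for the
compressed word problem \cite{LS07}. Section~\ref{sec-uniform}, which is not
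needed for the main result, replaces the latter by a certificate that works for
all graphs at once. This answers a question from \cite[Remark~16]{LZ15}. The
transfer and hardness results of \cite{LZ15} are not treated here.

\paragraph{Related work.}
The reduction to connected, cyclically reduced traces, the treatment of
repeated variables by an integer program, and the final guess-and-check
algorithm are taken from \cite{LZ15}. The extension to graph products by
Figelius, Lohrey, and Zetzsche \cite{FLZ22} follows the plan of
\cite{LZ15,LZ18} and builds on the same lemmas about powers of traces.

The decomposition in Lemma~\ref{lemma-chords} is due to Casals-Ruiz and
Kazachkov \cite[Lemma~3.2]{CK10}, who derive it from van Kampen diagrams. We
record in addition which pieces commute, and we include a proof. Chord diagrams
were recently applied to spherical equations in \cite{SUW26}.
Lemma~\ref{lemma-frequencies} is a relative of the theorem of Fine and Wilf
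\cite{FW65}. The study of powers of traces through projections goes back to
Duboc \cite{Dub86}. Lohrey, Stober, and Wei\ss{} \cite{LSW24} used it for the
power word problem, and deduced from the bound of \cite{LZ18} that uncompressed
knapsack is in {\sf NP} when the graph is part of the input. Pumping along two
parallel sides of a polygon is familiar from knapsack in hyperbolic groups
\cite{MNU15,Loh20}. What we add is the frequency argument, and the observation
that it suffices to pump all pieces of the decomposition at the same time.

\section{Straight-line programs and exponent equations}

For a word $w$ we write $|w|$ for its length, $|w|_a$ for the number of
occurrences of the letter $a$, and $\alp(w)$ for the set of its letters. A
{\em straight-line program} (SLP) is an acyclic context-free grammar with one
production for each nonterminal. Every nonterminal $X$ derives a single word
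$\val(X)$, and the SLP represents the word derived from its start symbol. The
size $m$ of an SLP is the total length of its right-hand sides. The represented
word has length at most $2^m$.

An {\em exponent equation} over a finitely generated group $G$ has the form
\begin{equation} \label{eq-main}
v_0 u_1^{x_1} v_1 u_2^{x_2} v_2 \cdots u_n^{x_n} v_n = 1,
\end{equation}
where $u_i,v_i \in G$, and the variables $x_i$ range over $\N$ and need not be
distinct. {\em Solvability of compressed exponent equations over $G$} is the
following problem:

\smallskip
\noindent
{\bf Input:} An equation \eqref{eq-main}, with all $u_i$ and $v_i$ given by
SLPs over the generators of $G$ and their inverses.

\smallskip
\noindent
{\bf Question:} Does it have a solution?

\smallskip
\noindent
Knapsack is a special case. The case $n=0$ is the {\em compressed word problem}.

\section{Traces and graph groups}

Fix a finite simple graph $(A,I)$ with $A \neq \emptyset$, and let
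$\alpha \leq |A|$ be the size of its largest clique. The associated {\em graph
group} is
$$
G = \dG(A,I) = \langle A \mid ab=ba \text{ for } (a,b) \in I \rangle .
$$
Let $\Sigma = A \cup A^{-1}$. The letters $a^{\pm 1}$ and $b^{\pm 1}$ are
{\em independent} if $(a,b) \in I$, and {\em dependent} otherwise. Thus $a$
depends on itself and on $a^{-1}$. A {\em trace} is a word over $\Sigma$ up to
swaps of adjacent independent letters. In other words, we may permute the
positions of a word as long as dependent letters keep their relative order.
The traces form a cancellative monoid $\dM$ \cite{DR95}, on which $|u|$,
$|u|_a$, $\alp(u)$, and the formal inverse $u^{-1}$ are well defined.
Identities between traces are meant in $\dM$, unless we add ``in $G$''.

We write $u \mathrel{I} v$ if every letter of $u$ is independent of every
letter of $v$. A trace $u \neq 1$ is {\em connected} if the dependence relation
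makes $\alp(u)$ a connected graph. A trace is {\em irreducible} if it has no
factor $aa^{-1}$ with $a \in \Sigma$. Equivalently, a word representing it has
no factor $awa^{-1}$ with $a \mathrel{I} w$. Every $g \in G$ is represented by
a unique irreducible trace, whose length we denote by $|g|$. It is reached from
any word for $g$ by swaps and by deletions of factors $aa^{-1}$ \cite{Wra88}.

The next two facts are well known.

\begin{lemma} \label{lemma-prefix}
Let $s$ and $t$ be prefixes of a trace $w$. If $|s|_a \leq |t|_a$ for all
$a \in \Sigma$, then $s$ is a prefix of $t$.
\end{lemma}

\begin{proof}
If $s = as'$, then only letters independent of $a$ precede the first $a$ in
$w$. Since $t$ contains $a$, we get $t = at'$. Cancel $a$ and use induction.
\end{proof}

\begin{lemma} \label{lemma-cyclic}
Every irreducible trace $u \neq 1$ can be written as
$u = p\,w_1 \cdots w_r\,p^{-1}$, where $1 \leq r \leq \alpha$, the $w_i$ are
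connected and pairwise independent, and all powers of each $w_i$ are irreducible.
\end{lemma}

\begin{proof}
Write $u = pwp^{-1}$ with $p$ as long as possible. Then $w \neq 1$ is
irreducible. Suppose that in a word $ww\cdots w$ some $a$ and a later $a^{-1}$
are separated only by letters independent of $a$. These two occurrences lie in
different copies of $w$. The copies are consecutive, since every copy contains
$a$. Hence $w = a^{-1}w'a$, contrary to the choice of $p$. So all powers of $w$
are irreducible. Now split $w$ according to the connected components of
$\alp(w)$, and note that $w_i^k$ is a factor of $w^k$.
\end{proof}

\section{Cancellation in a product}

Given traces $y_{ij}$ for $1 \leq i,j \leq m$ with $i \neq j$, we consider the
following conditions:
\begin{enumerate}[(a)]
\item $w_i = y_{i,i-1} \cdots y_{i,1} \; y_{i,m} \cdots y_{i,i+1}$ for all $i$,
\item $y_{ji} = y_{ij}^{-1}$ for all $i \neq j$,
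\item $y_{ij} \mathrel{I} y_{kl}$ whenever $i<k<j<l$.
\end{enumerate}

\begin{lemma} \label{lemma-chords}
If $w_1,\ldots,w_m$ are irreducible traces with $w_1 \cdots w_m = 1$ in $G$,
then there are traces $y_{ij}$ satisfying {\rm (a)--(c)}. Conversely,
{\rm (a)--(c)} imply $w_1 \cdots w_m = 1$ in $G$ for arbitrary traces $w_i$.
\end{lemma}

\begin{proof}
Write words for $w_1,\ldots,w_m$ clockwise around a circle. Reduce
$w_1 \cdots w_m$ to the empty word by swaps and deletions, and join two
positions by a chord if they are deleted together. Crossing chords carry
independent letters: otherwise their four ends would never be swapped with each
other, and neither pair could be deleted first. Moreover, no chord has both
ends in the same $w_i$. Indeed, a shortest such chord would be crossed by the
chords of all positions between its ends, so $w_i$ would not be irreducible.

Let $y_{ij}$ consist of those letters of $w_i$ that are joined to $w_j$. Then
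(c) is immediate. Walking counterclockwise from the beginning of $w_i$, we pass
backwards through $w_{i-1},\ldots,w_1,w_m,\ldots,w_{i+1}$. Sort the letters of
$w_i$ in the order in which we meet their partners. Two letters change their
relative order only if their chords cross, so the traces $w_i$ and $y_{ij}$
remain the same. The sorting turns $y_{ij}$ into $y_{ji}^{-1}$ and arranges
these pieces as in (a). This proves (a) and (b).

For the converse, write $w_1 \cdots w_m$ as a product of the pieces $y_{ij}$
and join $y_{ij}$ to $y_{ji}$ by a chord. By the order in (a), two chords that
end in a common $w_i$ do not cross. Hence crossing chords carry commuting
pieces, by (b) and (c). The ends of a shortest chord therefore commute with all
pieces between them, and they cancel by (b). Remove this chord and repeat.
\end{proof}

\section{Common factors of powers}

\begin{lemma} \label{lemma-frequencies}
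Let $u$ and $v$ be connected traces of length at most $\lambda$. Suppose that
$u^x = syt$ and $v^{x'} = s'yt'$, where $x,x' \in \N$ and
$|y| \geq 2\lambda^4$. Then $y$ has a prefix $z$ such that for all $k \in \Z$,
$$
s\,z^k y\,t = u^{x+k|v|} \quad\text{and}\quad s' z^k y\,t' = v^{x'+k|u|}
\quad\text{in } G.
$$
\end{lemma}

\begin{proof}
Let $a,b \in \alp(u)$ be dependent. Erasing all other letters turns $u$ into a
word $\bar u$, and $y$ into a factor of the word $\bar u^x$. This factor
consists of some number $q$ of full periods and a part of one more period. So
$|y|_a/|u|_a$ and $|y|_b/|u|_b$ both lie in $[q,q+1]$. Since $u$ is connected,
any two of the quotients $|y|_a/|u|_a$ with $a \in \alp(u)$ differ by at most
$\lambda-1$. As $|y|/|u|$ is a weighted mean of these quotients, we get
\begin{equation} \label{eq-frequency}
\left| \frac{|y|_a}{|y|} - \frac{|u|_a}{|u|} \right|
\leq \frac{(\lambda-1)\,|u|_a}{|y|} < \frac{1}{2\lambda^2} .
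\end{equation}
This also holds for $a \notin \alp(u)$, where $|y|_a = |u|_a = 0$, and it holds
with $v$ in place of $u$. Thus the fractions $|u|_a/|u|$ and $|v|_a/|v|$ differ
by less than $1/\lambda^2$. Their denominators are at most $\lambda$, so they
are equal. Let
$$
c_a = |v|\cdot|u|_a = |u|\cdot|v|_a .
$$
By \eqref{eq-frequency} we have
$|y|_a \geq (|y|/|u|-\lambda)\,|u|_a \geq \lambda\,|u|_a \geq c_a$.

The traces $s$, $u^{|v|}s$, and $sy$ are prefixes of $u^{x+|v|}$, and they
contain the letter $a$ exactly $|s|_a$, $|s|_a+c_a$, and $|s|_a+|y|_a$ times.
By Lemma~\ref{lemma-prefix}, each of them is a prefix of the next. Hence
$u^{|v|}s = sz$ for a prefix $z$ of $y$ with $|z|_a = c_a$ for all $a$. In the
same way, $v^{|u|}s' = s'z'$ for a prefix $z'$ of $y$ with $|z'|_a = c_a$ for
all $a$. Lemma~\ref{lemma-prefix} gives $z=z'$. So in $G$ we have
$sz^k = u^{k|v|}s$ and $s'z^k = v^{k|u|}s'$, and the claim follows.
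\end{proof}

\section{Linear Diophantine equations}

A subset of $\N^n$ is {\em linear} if it has the form
$b + \N d_1 + \cdots + \N d_q$ with $b,d_1,\ldots,d_q \in \N^n$, and
{\em semilinear} if it is a finite union of linear sets. Semilinear sets are
effectively closed under Boolean operations and projections \cite{GS66}. We
need the theorem of von zur Gathen and Sieveking for systems whose only
inequalities say that the unknowns are nonnegative.

\begin{lemma}[\cite{GaSi78}] \label{lemma-ilp}
Let $M \in \Z^{r \times q}$ and $c \in \Z^r$, and let $\Delta \geq 1$ bound the
absolute values of all subdeterminants of $(M \;\, c)$. If $Mk=c$ has a
solution $k \in \N^q$, then it has one with all entries at most $(q+1)\Delta$.
\end{lemma}

\section{Exponent equations in graph groups}

We first treat distinct variables and connected traces. Let $e_1,\ldots,e_n$ be
the unit vectors. Given traces $u_1,\ldots,u_n$, a vector $b \in \N^n$, and a
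set $P$ of pairs $(i,j)$ with $1 \leq i<j \leq n$, let
$$
d_{ij} = |u_j|\,e_i + |u_i|\,e_j
\qquad\text{and}\qquad
L(b,P) = b + \sum_{(i,j) \in P} \N\, d_{ij} .
$$

\begin{proposition} \label{prop-pumping}
Let $u_1,\ldots,u_n$ be connected traces of length at most $\lambda$, all of
whose powers are irreducible. Let $v_0,\ldots,v_n$ be irreducible traces of
length at most $2\lambda$, and let $S$ be the set of all
$(x_1,\ldots,x_n) \in \N^n$ that satisfy \eqref{eq-main} in $G$. From every
$x \in S$ one can compute a vector $b \in \{0,\ldots,4n\lambda^4\}^n$ and a set
$P$ with
$$
x \in L(b,P) \subseteq S .
$$
In particular, $S$ is semilinear.
\end{proposition}

\begin{proof}
We apply Lemma~\ref{lemma-chords} to the $2n+1$ factors of \eqref{eq-main},
which we number so that $u_i^{x_i}$ has index $i$ and $v_i$ has index
$i+\frac12$. For an integer $i$, condition (a) gives
$u_i^{x_i} = s_{ij}\,y_{ij}\,t_{ij}$, where $s_{ij}$ and $t_{ij}$ are the
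products of the pieces before and after $y_{ij}$. Let $P$ be the set of all
pairs of integers $i<j$ with $|y_{ij}| \geq 2\lambda^4$, and let $P_i$ be the
set of all $j$ with $(i,j) \in P$ or $(j,i) \in P$.

For $(i,j) \in P$, Lemma~\ref{lemma-frequencies} applies to
$$
u_i^{x_i} = s_{ij}\,y_{ij}\,t_{ij}
\qquad\text{and}\qquad
(u_j^{-1})^{x_j} = t_{ji}^{-1}\,y_{ij}\,s_{ji}^{-1}
$$
and yields a prefix $z_{ij}$ of $y_{ij}$. Choose any integer $k_{ij}=k_{ji}$,
and replace $y_{ij}$ by $y'_{ij} = z_{ij}^{k_{ij}} y_{ij}$ and $y_{ji}$ by
$y'_{ji} = (y'_{ij})^{-1}$. Do this for all pairs in $P$, and keep the other
pieces. Then (b) still holds. So does (c), because up to inverses no piece has
gained a new letter.

Let us compute the new products in (a). The $v_i$ are unchanged. The two
identities of Lemma~\ref{lemma-frequencies}, the second one inverted, say that
$s_{ij}\,y'_{ij}\,t_{ij} = u_i^{x_i+k_{ij}|u_j|}$ in $G$ for all $i$ and all
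$j \in P_i$. Equivalently,
$$
s_{ij}\,y'_{ij} = u_i^{k_{ij}|u_j|}\,s_{ij}\,y_{ij} \quad\text{in } G.
$$
Thus, if we multiply the new pieces of $u_i^{x_i}$ from left to right, each
replacement contributes a power of $u_i$ at the left end. Their product in $G$
is therefore $u_i$ raised to $x_i + \sum_{j \in P_i} k_{ij}|u_j|$. By the
converse part of Lemma~\ref{lemma-chords},
\begin{equation} \label{eq-lattice}
x + \sum_{(i,j) \in P} k_{ij}\,d_{ij}
\ \text{ satisfies \eqref{eq-main} for all } k_{ij} \in \Z .
\end{equation}

Now let $b = x - \sum_{(i,j) \in P} \big\lfloor |y_{ij}|/(|u_i||u_j|)
\big\rfloor\, d_{ij}$. Since $x_i|u_i| = \sum_{j \neq i} |y_{ij}|$, we have
$$
b_i\,|u_i| = \sum_{j \in P_i} \big( |y_{ij}| \bmod |u_i||u_j| \big)
+ \sum_{j \notin P_i \cup \{i\}} |y_{ij}| .
$$
Each of these $2n$ summands lies between $0$ and $2\lambda^4$; for a
half-integer $j$ this follows from $|y_{ij}| \leq 2\lambda$. Hence
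$0 \leq b_i \leq 4n\lambda^4$. Clearly $x \in L(b,P)$, and
$L(b,P) \subseteq S$ by \eqref{eq-lattice}. All steps are effective, and there
are only finitely many possible pairs $(b,P)$.
\end{proof}

\noindent
The general case follows by splitting the powers and adding linear constraints.

\begin{theorem} \label{thm-technical}
Let $n \geq 1$, let $u_1,\ldots,u_n \in G \setminus \{1\}$ and
$v_0,\ldots,v_n \in G$ have length at most $\lambda$, and let $x_1,\ldots,x_n$
be variables, not necessarily distinct. Then the solution set of
\eqref{eq-main} is effectively semilinear. If it is not empty, then it contains
a solution with
$$
x_i \leq (\alpha n)^5 \, \lambda^4 \, (4\lambda)^{\alpha n}
\qquad (1 \leq i \leq n).
$$
\end{theorem}

\begin{proof}
Using Lemma~\ref{lemma-cyclic}, replace every $u_i^{x_i}$ by
$p\,w_1^{x_i} \cdots w_r^{x_i}\,p^{-1}$. Since $|p| \leq \lambda/2$, the
constants between the new powers reduce to irreducible traces of length at most
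$2\lambda$. There are now $N \leq \alpha n$ powers. Give each of them its own
variable, and let $S \subseteq \N^N$ be the resulting solution set, to which
Proposition~\ref{prop-pumping} applies. The solutions of \eqref{eq-main}
correspond to those vectors in $S$ in which each occurrence of an original
variable has the same value as its next occurrence. Hence they form a
semilinear set.

For the bound, take a solution and a set $L(b,P) \subseteq S$ that contains it.
There are fewer than $N$ equalities between occurrences, and every coordinate
appears in at most two of them. For the vector $b + \sum k_{ij}d_{ij}$, these
equalities form a system $Mk=c$, which is solvable in $\N^P$. Every column of
$M$ has $\ell_1$-norm at most $4\lambda$, and $c$ has $\ell_1$-norm at most
$4N^2\lambda^4$. The absolute value of a determinant is at most the product of
the $\ell_1$-norms of its columns. So Lemma~\ref{lemma-ilp} applies with
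$\Delta = 4N^2\lambda^4(4\lambda)^{N-1}$ and gives a solution with all
$k_{ij} \leq N^2\Delta$. The coordinates of $b + \sum k_{ij}d_{ij}$ are then at
most
$$
4N\lambda^4 + (N-1)\lambda N^2\Delta \;\leq\; N^3\lambda\Delta
\;=\; N^5\lambda^4(4\lambda)^N .
$$

It remains to compute $S$. The bound makes solvability of exponent equations
decidable. Hence we can test whether $S$ meets a given linear set, because
substituting its parametrization produces another exponent equation. Start with
$U = \emptyset$. As long as $S$ meets the semilinear set $\N^N \setminus U$,
find a vector in the intersection and add its set $L(b,P)$ to $U$. No set is
added twice, so this stops with $U=S$.
\end{proof}

\begin{theorem} \label{thm-np}
For every graph group $G$, solvability of compressed exponent equations over
$G$ is in {\sf NP}.
\end{theorem}

\begin{proof}
Let $m$ be the input size. Powers with $u_i=1$ in $G$ have no effect on
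solvability. After omitting them, all coefficients have length at most $2^m$.
By Theorem~\ref{thm-technical}, a solvable equation therefore has a solution
whose values have $O(\alpha m^2)$ bits. We guess these values and build, by
repeated squaring, an SLP of polynomial size for the left-hand side of
\eqref{eq-main}. It remains to test whether this SLP represents $1$ in $G$.
This is possible in polynomial time, since the compressed word problem of a
fixed graph group belongs to {\sf P} \cite{LS07}.
\end{proof}

\begin{remark}
The bound in \cite[Theorem~14]{LZ15} contains the factors $2^{2n^2}$ and
$\lambda^{8|A|(n+1)}$. Since $\alpha \leq |A|$, it follows from
Theorem~\ref{thm-technical}. An exponent linear in $n$ cannot be avoided. In
the free group on $a$ and $b$, the equation
$$
a^{x_1}\,b\,a^{x_2}\,b \cdots b\,a^{x_k}
= a\,b\,(a^\lambda)^{x_1}\,b \cdots b\,(a^\lambda)^{x_{k-1}}
$$
has $2k-1$ powers, and its only solution is $x_i = \lambda^{i-1}$.
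\end{remark}

\section{The graph as part of the input} \label{sec-uniform}

Theorem~\ref{thm-technical} has no hidden constants, so the proof of
Theorem~\ref{thm-np} uses only in its last step that the graph is fixed. We now
replace this step by a certificate. As in \cite{LS07}, we work with projections
of compressed traces, but we guess the amount of cancellation instead of
computing it.

Let $B$ range over the sets $\{a,a^{-1},b,b^{-1}\}$, where $a,b \in A$ are
dependent and possibly equal. Let $\pi_B \colon \dM \to B^*$ erase all letters
outside of $B$. We use the following known facts:
\begin{itemize}
\item Two traces are equal if their images under all $\pi_B$ are equal
\cite[Proposition~1.2]{Dub86}.
\item An SLP with additional productions that cut out a factor of $\val(Y)$
between two binary encoded positions can be turned into an ordinary SLP in
polynomial time \cite{Hag00}; see also \cite{Loh14}.
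\item Equality of two words given by SLPs can be tested in polynomial time
\cite{Pla94}.
\end{itemize}

\begin{theorem} \label{thm-uniform}
Solvability of compressed exponent equations over $\dG(A,I)$ is in {\sf NP}
even if $(A,I)$ is part of the input.
\end{theorem}

\begin{proof}
It suffices to certify that a given SLP represents $1$ in $G$. We may assume
that all productions have the form $X \to a$ or $X \to YZ$. For every
production $X \to YZ$ and every $a \in \Sigma$ we guess a number
$c_{X,a} \leq |\val(Y)|$. Then we define words $X_B \in B^*$ bottom-up. For
$X \to a$ let $X_B = \pi_B(a)$. For $X \to YZ$ we check that there are
factorizations
$$
Y_B = y_B\,p_B, \qquad Z_B = p_B^{-1} z_B
\qquad\text{with } |p_B|_a = c_{X,a} \text{ for all } a \in B,
$$
and we let $X_B = y_B z_B$. We accept if all checks succeed and all words $X_B$
for the start symbol are empty. The guessed numbers determine the length of
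$p_B$, so all these words arise by concatenation and by cutting at known
positions. Letters can be counted in an SLP in polynomial time. By the above
facts, the procedure runs in polynomial time.

Let $\bar X$ be the irreducible trace for $\val(X)$. For $X \to YZ$,
Lemma~\ref{lemma-chords} applied to $\bar Y$, $\bar Z$, $\bar X^{-1}$ gives
$\bar Y = yp$, $\bar Z = p^{-1}z$, and $\bar X = yz$. With the guesses
$c_{X,a} = |p|_a$, all checks succeed and $X_B = \pi_B(\bar X)$. So we accept
if the SLP represents $1$.

Conversely, suppose that all checks succeed. We construct by induction a trace
$\hat X$ that equals $\val(X)$ in $G$ and satisfies $\pi_B(\hat X) = X_B$ for
all $B$. For $X \to a$ take $\hat X = a$. For $X \to YZ$, mark in a word for
$\hat Y$ the last $c_{X,a}$ occurrences of every letter $a$. In each $Y_B$ the
marked positions form the suffix $p_B$. Hence no marked letter precedes an
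unmarked letter that depends on it, and we get $\hat Y = yp$ with
$\pi_B(p) = p_B$ for all $B$. Symmetrically, $\hat Z = qz$ with
$\pi_B(q) = p_B^{-1}$ for all $B$. Thus $q = p^{-1}$, and $\hat X = yz$ has the
required properties. If we accept, then $\hat X$ is empty for the start symbol,
so the SLP represents $1$.
\end{proof}

\end{document}
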